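# Exact fast-relaxation limit of the nonmonotonic fluorescence Stokes shift in disordered Frenkel chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluorescence Stokes shift of a dipolar Frenkel chain with Gaussian disorder in the limit where phonon scattering is fast compared with emission. The result is a closed formula, proved from the Pauli master equation on the exact eigenstates, for every disorder strength and uniformly in temperature. The shift is constant at low temperature, rises by the universal factor $\sqrt{15/7}$, and then falls along the equilibrium curve.

---

The light emitted by a disordered exciton system records how far the excitons descend into the tail of the density of states (DOS) during their lifetime. If they equilibrate, a Gaussian DOS of width $\sigma$ gives a Stokes shift $\sigma^2/k_BT$ [1]. At low temperature equilibration fails, and the shift may instead grow on heating. This anomaly is known in quantum wells [2] and linear dye aggregates [3]. For the aggregates, Bednarz, Malyshev, and Knoester reproduced it by simulating phonon scattering between the eigenstates of a disordered chain, and estimated its temperature range [4,5]. Analytical treatments postulate hopping rates between localized sites and then approximate the kinetics [6,7]. The closest is the transport-energy theory of Ansari-Rad and Athanasopoulos for three-dimensional Förster hopping [7]. It produces the anomaly, but contains a fitted constant and does not apply at the lowest temperatures. Rigorous studies of one-dimensional hopping concern spatial transport with prescribed rates [8]. We know of no earlier proof of the anomaly for the eigenstate dynamics.

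In this Letter, we prove the anomaly in the model of Ref. [4] and obtain its full temperature dependence in the fast-relaxation limit. The long-range coupling, resonances between eigenstates, and state-dependent emission rates are all retained.

The Hamiltonian of the chain is

$$H=\sum_{n=1}^N\epsilon_n|n\rangle\langle n|+\sum_{n\ne m}J_{nm}|n\rangle\langle m|,\qquad J_{nm}=-\frac{J}{|n-m|^3}.\tag{1}$$

The $\epsilon_n$ are independent centered Gaussians of variance $\sigma^2$, and $J>0$. The absolute row sums of the hopping matrix are at most $\bar J=2\zeta(3)J$. State $\nu$ has energy $E_\nu$, real amplitudes $\varphi_{\nu n}$, and oscillator strength $F_\nu=(\sum_n\varphi_{\nu n})^2$, with $\sum_\nu F_\nu=N$.

We set $k_B$ and the monomer emission rate $\gamma_0$ to unity. The steady-state populations solve

$$0=R_\nu-F_\nu P_\nu+\sum_\mu(W_{\nu\mu}P_\mu-W_{\mu\nu}P_\nu).\tag{2}$$

The pump is $R_\nu=F_\nu$ in a fixed bounded open energy interval, and zero elsewhere. The rates of Ref. [4] are

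$$W_{\mu\nu}=\Lambda\,Q_{\nu\mu}\,\rho_{\nu\mu}\min\{1,e^{(E_\nu-E_\mu)/T}\},\qquad Q_{\nu\mu}=\sum_n\varphi_{\nu n}^2\varphi_{\mu n}^2.\tag{3}$$

Here $\Lambda=W_0/\gamma_0$ is the scattering strength, and $J\rho_{\nu\mu}=\omega/(1-e^{-\omega/T})$ with $\omega=|E_\nu-E_\mu|$. Thus $\max(T,\omega)\le J\rho_{\nu\mu}\le T+\omega$. The absorption and fluorescence spectra assign the weights $F_\nu/N$ and $F_\nu P_\nu/N$ to $E_\nu$, and are averaged over the disorder, denoted $\langle\cdots\rangle$. The Stokes shift $\Delta_S$ is the difference of their mean energies. Define

$$\Omega=\sigma\sqrt{2\ln\Lambda},\qquad b=\frac{\sigma^2}{\Omega T}.\tag{4}$$

Our result is the following. *Fix $J,\sigma>0$, the pump interval, and $q\ge1$. Let $\Lambda\to\infty$ with $\Lambda\le N\le\Lambda^q$. Then, uniformly in $T\ge0$,*

$$\Delta_S(T)=\Omega\,[x(b)+o(1)],\tag{5}$$

$$x(b)=\begin{cases}1/\sqrt6,& b\ge5/\sqrt6,\\[2pt] \sqrt{1+6b^2/5}-b,&\sqrt{5/14}\le b\le5/\sqrt6,\\[2pt] b,& b\le\sqrt{5/14}.\end{cases}\tag{6}$$

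*Moreover, for each $\eta>0$, the fraction of the fluorescence outside $|E+\Omega x(b)|\le\eta\Omega$ tends to zero, uniformly in $T$.*

To leading order, the shift therefore starts to rise at $T_1=(\sigma/5)\sqrt{3/\ln\Lambda}$ and peaks at $T_2$, where

$$T_2=\sigma\sqrt{\frac{7}{5\ln\Lambda}},\qquad \Delta_S(0)\simeq\sigma\sqrt{\frac{\ln\Lambda}{3}},\qquad \frac{\Delta_S(T_2)}{\Delta_S(0)}\to\sqrt{\frac{15}{7}}.\tag{7}$$

A heuristic picture will guide the proof. Call $x_\nu=-E_\nu/\Omega$ the depth of a state. States of depth $y$ have spacing $\Lambda^{y^2}$ and Boltzmann weight $\Lambda^{2by}$. Since overlaps typically fall as $r^{-6}$, a direct jump to such a state takes a time $\Lambda^{6y^2-1}$. Alternatively, the exciton may travel through shallower states of depth $z$. These form a wire of conductivity $\Lambda^{1+2bz-5z^2}$, which is largest at $z=b/5$. Multiplying the trap weight by the resistance between traps gives the time $\Lambda^{\Theta(y)-1}$, with

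$$\Theta(y)=\begin{cases}6y^2,&y\le b/5,\\ y^2+2by-b^2/5,&y\ge b/5.\end{cases}\tag{8}$$

Descent ends at $\Theta(y)=1$ or at the equilibrium depth $b$, whichever comes first. This is Eq. (6). To prove it, we estimate the eigenstates, bound the time needed to reach each depth and the distance traveled, and then locate the emission.

We first fix conventions. Since $x(b)$ is continuous on $[0,\infty]$, it suffices to treat sequences along which $b$ converges, and $b$ will denote the limit. The case $b=\infty$ includes $T=0$. Fix a small $\delta>0$. *Levels* are the multiples of $\delta$ in $[0,X]$, with $X=q+2$. Constants in exponents $O(\cdot)$ are independent of $\delta$, while $C$ and $c$ need not be. We let $\Lambda\to\infty$ at fixed $\delta$, so powers of $\ln\Lambda$ are absorbed in $\Lambda^{O(\delta)}$.

For $y>0$, put $D_y=\{\nu:x_\nu\ge y\}$ and $S_y=\{n:\epsilon_n\le-y\Omega\}$. For $y\le0$, these sets contain all states and all sites, respectively. A site lies in $S_y$, $y\ge0$, with probability $\Lambda^{-y^2+o(1)}$. By Chernoff and union bounds, the following hold with probability $1-o(1)$:

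- All $|\epsilon_n|\le(q+1)\Omega$, so that all $|x_\nu|\le X$.
- For each level $y\le0.9$, every interval of $\ell$ sites contains at most $\Lambda^\delta(1+\ell\Lambda^{-y^2})$ sites of $S_y$, and at least one if $\ell\ge\Lambda^{y^2+\delta}$.

We restrict attention to these samples. The others contribute $o(1)$ to the fluorescence, because $\sum_\nu F_\nu P_\nu=\sum_\nu R_\nu\le N$.

In the path expansion of $e^{\pm tH}$, the disorder factor of each path has mean at most $e^{\sigma^2t^2/2}$. Hence $\langle\sum_{nm}|(e^{\pm tH})_{nm}|\rangle\le Ne^{\bar Jt+\sigma^2t^2/2}$. Choosing $t=z\Omega/\sigma^2$ gives

$$\Big\langle\sum_{|x_\nu|\ge z}(1+F_\nu)\Big\rangle\le N\Lambda^{-z^2+o(1)}.\tag{9}$$

We now derive deterministic bounds on the wave functions. Put $\chi(r)=\max(1,|r|)^{-3}$. For $s>1/3$, the convolution obeys $\chi^s*\chi^s\le C\chi^s$, so matrices with entries $O(\chi(n-m))$ form an algebra [9]. For arbitrary site energies,

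$$|(e^{itH})_{nm}|\le C(1+|t|)^7\chi(n-m).\tag{10}$$

To see this, let $\hat n$ be the position operator. The commutator $[\hat n,H]$ has bounded absolute row sums, so Duhamel's formula gives $\|[\hat n,e^{itH}]\|\le C|t|$. By Cauchy–Schwarz, the absolute row and column sums of $e^{itH}$ are at most $C(1+|t|)$. Commuting three times expresses $(n-m)^3(e^{itH})_{nm}$ through at most three time integrals over products of at most four propagators with commutators of $H$. Each product contains at most one double or triple commutator, and these have bounded entries. This proves Eq. (10).

For a level $0<w\le0.8$, a site $m\in S_{w+\delta}$, and any site $n$, we claim that

$$\sum_{\mu\in D_w}\varphi_{\mu m}^2\ge\frac12,\qquad \sum_{\mu\in D_w}|\varphi_{\mu n}\varphi_{\mu m}|\ge\frac c\Omega\,\chi(n-m).\tag{11}$$

The first bound is Chebyshev's inequality applied to $\sum_\mu\varphi_{\mu m}^2(E_\mu-\epsilon_m)^2\le\bar J^2$. For the second, let $n\ne m$. Take a smooth compactly supported $f$ with $|f|\le1$, $f=0$ on $(-\infty,w]$, and $f'>0$ on $(w,X]$. Fourier transform $f$, expand the propagator to first order in the hopping, and bound the remainder by Eq. (10). With $u_n=-\epsilon_n/\Omega$, this gives

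$$f(-H/\Omega)_{nm}=-\frac{J_{nm}}\Omega\,\frac{f(u_m)-f(u_n)}{u_m-u_n}+r_{nm},\qquad |r_{nm}|\le\frac{C\chi(n-m)}{\Omega^2}.$$

The divided difference is continuous and positive on the compact set $u_m\in[w+\delta,X]$, $|u_n|\le X$. It is therefore bounded below, and Eq. (11) follows.

For a bound in the other direction, let $\nu\in D_y$. Outside $S_{y-\delta}$ we have $\epsilon_n-E_\nu\ge\delta\Omega$. Solving the eigenvalue equation there by a Neumann series gives

$$|\varphi_{\nu n}|\le\frac C\Omega\sum_{k\in S_{y-\delta}}\chi(n-k)|\varphi_{\nu k}|,\qquad n\notin S_{y-\delta}.\tag{12}$$

Without the factor $C/\Omega$, this holds for every $n$.

Resonances require a probabilistic estimate. Let $G_B=(H_B-E)^{-1}$, where $H_B$ is the restriction to a finite set of sites $B$. The Appendix shows that, for every $\sigma>0$ and $2/3<s<1$,

$$\langle|G_B(m,n)|^s\rangle\le C\chi(m-n)^s,\tag{13}$$

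uniformly in $B$ and real $E$. We take $s=4/5+\delta$. For an energy interval $Y$, sites $k\ne l$, and $y\ge0$, it follows that

$$\Big\langle\mathbf 1_{k,l\in S_y}\sum_{E_\nu\in Y}|\varphi_{\nu l}|^{2-s}|\varphi_{\nu k}|^s\Big\rangle\le C|Y|\Lambda^{-2y^2}\chi(k-l)^s.\tag{14}$$

Indeed, let $B$ be the chain without $k$ and $l$. Eliminating $B$ gives $\varphi_{\nu k}/\varphi_{\nu l}=-\tilde J(E_\nu)/[\epsilon_k-a(E_\nu)]$, where $\tilde J=J_{kl}-\sum_{uv}J_{ku}G_B(u,v)J_{vl}$. Neither $\tilde J(E)$ nor $a(E)$ depends on $\epsilon_k$ or $\epsilon_l$. For sites in $S_y$, the Gaussian density is at most $C\Lambda^{-y^2}$. Integrate over $\epsilon_l$ using the spectral averaging identity $\int d\epsilon_l\,f(H)_{ll}=\int f(E)\,dE$, valid for $f\ge0$ [10]. The subsequent average of $\mathbf 1_{k\in S_y}|\epsilon_k-a|^{-s}$ is at most $C\Lambda^{-y^2}$. Finally, Eq. (13) gives $\langle|\tilde J|^s\rangle\le C\chi(k-l)^s$, proving Eq. (14).

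We assign each state a *center* $m_\nu$. Given $H$, the centers are drawn independently, with probabilities proportional to $\varphi_{\nu m}^2$, from the sites with $|\epsilon_m-E_\nu|\le2\bar J$. By Chebyshev's inequality these sites carry weight at least $3/4$. Thus $m_\nu=l$ has probability at most $\frac43\varphi_{\nu l}^2$, and $\nu\in D_y$ implies $m_\nu\in S_{y-\delta}$. Including this choice in the average, Eq. (14) yields

$$\langle\mathbf 1_{k,l\in S_y}\Xi_{lk}\rangle\le C\Omega\Lambda^{-2y^2}\chi(k-l)^s,\qquad \Xi_{lk}=\sum_{m_\nu=l,\ |x_\nu|\le X}|\varphi_{\nu k}|^s.\tag{15}$$

These estimates have three consequences. The first is that the pump is not concentrated on exceptional sites. For any random set $B$ with $\langle|B|\rangle=o(N)$,

$$\Big\langle\sum_{m_\nu\in B}R_\nu\Big\rangle=o(N),\qquad\text{while}\qquad\Big\langle\sum_\nu R_\nu\Big\rangle\ge cN.\tag{16}$$

The number of centers at one site has second moment below 4, so the mean number in $B$ is $o(N)$. Also, $F_\nu\le2d+1+\sum_{|k-l|>d}|\varphi_{\nu k}\varphi_{\nu l}|$. By the arithmetic–geometric mean inequality and Eq. (14), the last term, summed over pumped states, has mean at most $CNd^{1-3s}$. Taking $d$ large proves the first claim.

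For the second, choose a smooth $0\le f\le1$ supported in the pump interval, with $f(E_*)=1$. Let $v=(1,\ldots,1)$. Equation (10) and Duhamel's formula give

$$|(f(H)v)_n-1|\le C\sum_k\chi(n-k)\,|((H-E_*)v)_k|.$$

Fix a large $d$, and let $n$ be at least $2d$ from the ends. With probability bounded below, $|\epsilon_k-\bar J-E_*|\le1/d$ for $|k-n|\le d$ and the remaining terms sum to $O(d^{-2})$. Then $(f(H)v)_n\ge1/2$. The claim follows from $\sum_\nu R_\nu\ge\|f(H)v\|^2$.

The second consequence is that deep dark states are rare. Let $\nu\in D_y$, and suppose that $\sum_{k\in S_{y-\delta}\setminus\{m_\nu\}}|\varphi_{\nu k}|\le1/8$. Then Eq. (12) gives $\sum_{n\ne m_\nu}|\varphi_{\nu n}|\le1/4$, and hence $F_\nu\ge1/4$. By Eq. (15),

$$\langle\#\{\nu\in D_y:F_\nu<1/4\}\rangle\le N\Lambda^{-2y^2+O(\delta)}.\tag{17}$$

The third is that resonances do not short-circuit the chain. For a bond $\xi\in\mathbb Z+\frac12$ and a level $y$, define

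$$K_y(\xi)=\sum_{\substack{\nu,\mu\in D_y\\ m_\nu<\xi<m_\mu}}Q_{\nu\mu}\,(m_\mu-m_\nu).\tag{18}$$

Write $S=S_{y-\delta}$. By Eq. (12),

$$Q_{\nu\mu}^{1/2}\le\sum_n|\varphi_{\nu n}\varphi_{\mu n}|\le C\sum_{k,l\in S}|\varphi_{\nu k}|\,\chi(k-l)\,|\varphi_{\mu l}|.$$

Let $e(k,l)=|k-l|^{1/2}$ if both sites lie within $3|k-l|$ of $\xi$, and $e(k,l)=0$ otherwise. Selecting the longest step of the path $m_\nu,k,l,m_\mu$ shows that

$$(m_\mu-m_\nu)^{1/2}\le\sqrt3\,[e(m_\nu,k)+e(k,l)+e(l,m_\mu)].$$

Apply Minkowski's inequality in the indices $(\nu,\mu)$, use $\sum_\nu\varphi_{\nu k}^2=1$, and raise to the power $s$. The result is

$$K_y(\xi)^{s/2}\le C\sum_{k\ne l\in S}e(k,l)^s\,[\chi(k-l)^s+\Xi_{lk}].$$

At most $Cr$ pairs at distance $r$ contribute. By Eq. (15), the mean is at most $\Lambda^{-2y^2+O(\delta)}\sum_r r^{1-5s/2}$, and the sum converges because $s>4/5$. Markov's inequality shows that, with probability $1-o(1)$ uniformly in $\xi$,

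$$K_y(\xi)\le\Lambda^{-5y^2+O(\delta)}\quad\text{for all levels }y.\tag{19}$$

We call such a bond *good*.

We next address the dynamics. Equation (2) describes excitons injected with weights $R_\nu$, which jump with the rates (3) and emit at rate $F_\nu$. Emission is certain, because the ground state is strictly positive, hence bright and accessible from every state. The quantity $F_\nu P_\nu$ is the total weight of excitons that emit from $\nu$.

The case $b=0$ is immediate. If $E_p$ is the upper pump edge, then $e^{(E_p-E_\nu)/T}$ solves Eq. (2) with a pump at least as large as $R_\nu$. Thus $P_\nu\le\Lambda^{o(1)}$, and Eqs. (9) and (16) concentrate the fluorescence at depth zero.

From now on $b>0$. We run the jump process without emission and restore emission at the end. For finite $b$, its invariant weights are $\pi_\nu=e^{-E_\nu/T}=\Lambda^{2bx_\nu+o(1)}$. Its Dirichlet form is

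$$\mathcal E(h)=\tfrac12\sum_{\nu\mu}c_{\nu\mu}(h_\nu-h_\mu)^2,\qquad c_{\nu\mu}=\pi_\nu W_{\mu\nu}=\Lambda^{1+o(1)}Q_{\nu\mu}\min(\pi_\nu,\pi_\mu).$$

Let $\tau_y$ be the first time the exciton is in $D_y$. For every level $y\le\min(b,0.7)$, we show that

$$\tau_y\le t_y=\Lambda^{\Theta(y)-1+O(\delta)}\tag{20}$$

with probability $1-o(1)$, uniformly in the initial state. Every site $n$ is within $\Lambda^{y^2+O(\delta)}$ of $S_{y+2\delta}$. Equation (11) and Cauchy–Schwarz then give $\sum_{\mu\in D_{y+\delta}}\varphi_{\mu n}^2\ge\Lambda^{-6y^2-O(\delta)}$. Every state outside $D_y$ thus jumps into $D_{y+\delta}$ at a rate of at least $\Lambda^{1-6y^2-O(\delta)}$. This proves Eq. (20) for $b=\infty$. For finite $b$ it covers $y\le w$, where $w$ is the smallest level not below $b/5$.

For $w<y\le b$, it suffices to prove

$$\sum_\nu\pi_\nu h_\nu^2\le\lambda^{-1}\mathcal E(h),\qquad\lambda=\Lambda^{1-\Theta(y)-O(\delta)},\tag{21}$$

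for all $h$ vanishing on $D_y$. The spectral theorem then bounds the probability of $\tau_y>t$, starting from $\nu$, by $(\sum_\mu\pi_\mu/\pi_\nu)^{1/2}e^{-\lambda t}$. The prefactor is at most a power of $\Lambda$.

Divide the chain into cells of length $\Lambda^{w^2+O(\delta)}$, each meeting $S_{w+\delta}$. Group these into blocks of at most $M=\Lambda^{y^2-w^2+O(\delta)}$ consecutive cells, each block meeting $S_{y+\delta}$. Choose one *relay* site of $S_{w+\delta}$ per cell, so that one relay per block, the *sink*, lies in $S_{y+\delta}$. Define $U_n(a)=\sum_{\mu\in D_w}\varphi_{\mu n}^2(h_\mu-a)^2$.

Let $m$ be a relay and $n$ a site in the same or an adjacent cell. Multiply $|a-a'|\le|h_\mu-a|+|h_\mu-a'|$ by $|\varphi_{\mu n}\varphi_{\mu m}|$ and sum over $D_w$. Equation (11) gives

$$\kappa|a-a'|\le U_n(a)^{1/2}+U_m(a')^{1/2},\qquad\kappa=\Lambda^{-3w^2-O(\delta)}.\tag{22}$$

Set $a_m=0$ at sinks, let $a_m$ minimize $U_m$ at the other relays, and write $U_m^*=U_m(a_m)$. The first part of Eq. (11), used with $D_y$ at sinks, gives $U_m^*\le2\sum_{\nu\in D_w}\varphi_{\nu m}^2U_m(h_\nu)$. Hence

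$$\sum_mU_m^*\le\Lambda^{-1-2bw+O(\delta)}\mathcal E(h).\tag{23}$$

Apply Eq. (22) from a site $n$ to its relay, and then along the relays to the sink. For every $\nu$ and $n$, this yields

$$h_\nu^2\le C\kappa^{-2}\Big[U_n(h_\nu)+M\sum_{m\in\mathrm{block}(n)}U_m^*\Big].$$

Multiply by $\pi_\nu\varphi_{\nu n}^2$ and sum over $n$ and $\nu\notin D_y$. The first term contributes at most $\Lambda^{6w^2+2b(y-w)-1+O(\delta)}\mathcal E(h)$.

For the second term we need the Boltzmann weight of a block. Equation (12) and Minkowski's inequality give $\sum_{\nu\in D_z}\varphi_{\nu n}^2\le\sum_{k\in S_{z-\delta}}\chi(n-k)$. For $z\le y$, the sum of this over a block is at most $\Lambda^{y^2-z^2+O(\delta)}$. Sort the states into shells $z\le x_\nu<z+\delta$, including negative depths in the shell $z=0$. Since $y\le b$,

$$\sum_{n\in\mathrm{block}}\sum_{\nu\notin D_y}\pi_\nu\varphi_{\nu n}^2\le\max_{0\le z\le y}\Lambda^{y^2-z^2+2bz+O(\delta)}=\Lambda^{2by+O(\delta)}.$$

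By Eq. (23), the second term contributes at most $\Lambda^{y^2+2by+5w^2-2bw-1+O(\delta)}\mathcal E(h)$. This also bounds the first term. As $w=b/5+O(\delta)$, Eq. (21) follows.

We now bound the distance traveled. Let $V\subset V'$ be intervals, with at least $M$ good bonds on each side separating $V$ from the exterior of $V'$. Start from a state $\nu$ centered in $V$ with $x_\nu\ge y-\delta$, and let $y'\ge y+\delta$. Say that the exciton *escapes* if its center leaves $V'$ with no earlier visit to $D_{y'}$. For $t\le\Lambda$, we claim

$$\Pr(\text{escape by time }t)\le\frac tM\,\Lambda^{1+y^2-\Theta(y)+O(y'-y)}+o(1).\tag{24}$$

We use a standard fact about reversible chains [11]. The total time spent at $\nu$ before hitting a target is exponentially distributed with rate $\min_h\mathcal E(h)/\pi_\nu$, where $h_\nu=1$ and $h=0$ on the target. Any such $h$ therefore bounds the probability of hitting the target by time $t$ by $t\,\mathcal E(h)/\pi_\nu$.

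For finite $b$, we may assume $\nu\notin D_{y'}$. Delete the states of $D_{y'}$ centered in $V'$, which can only increase the escape probability. Select $M$ good bonds on each side. Let $h$ equal 1 for centers in $V$ and drop by $1/M$ across each selected bond. A pair of states straddles at most $|m_\nu-m_\mu|$ bonds, and each contributing pair has a member of depth below $y'$. Sorting pairs by their shallower member gives

$$\mathcal E(h)\le M^{-2}\sum_{\xi\ \mathrm{selected}}\ \sum_{z<y'}\Lambda^{1+2bz+O(\delta)}K_z(\xi).$$

Equation (19) and the identity $\max_{0\le z\le y}(2bz-5z^2)=2by+y^2-\Theta(y)$ prove Eq. (24).

For $b=\infty$ and $T>0$, apply the same fact to a single target $\mu$ with $x_\mu<y-2\delta$, taking $h=1$ elsewhere. The probability of reaching $\mu$ by time $\Lambda$ is at most $C\Omega\Lambda^2e^{-\delta\Omega/T}$, which decays faster than any power of $\Lambda$. With probability $1-o(1)$, the depth thus stays at least $y-2\delta$. At $T=0$ this is automatic. Now apply Eq. (19) at the nearest good bond on either side of the current center. Jumps within $D_{y-2\delta}$ cross good bonds at a mean rate of at most $\Lambda^{1-5y^2+O(\delta)}$. Escape requires $M$ crossings, so Markov's inequality proves Eq. (24) again.

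To combine the two bounds, put $\alpha=\delta^{1/2}$ and $\theta=\delta^{1/4}$. Let $V_y$ be the interval of radius $\ell_y=\Lambda^{y^2+\alpha}$ about the initial center $n_0$. Call $n_0$ *regular* if, for all levels $y\le0.8$:

1. $V_{y+\delta}$ lies in the chain, and at least half the bonds in each component of $V_{y+\delta}\setminus V_y$ are good.
2. $V_y$ contains no site with $\epsilon_n\le-\Omega\sqrt{y^2+2\alpha}$.
3. The states centered within $2\ell_y$ of $n_0$ have total pump weight at most $\Lambda^\alpha\ell_y$.

Each condition fails for a mean fraction $o(1)$ of sites. This follows from Markov's inequality together with Eq. (19), the Gaussian tail, and $\sum_\nu R_\nu\le N$, respectively. By Eq. (16), we may discard irregular starts.

For a regular start, with probability $1-o(1)$, the center stays in $V_y$ up to and including time $\tau_y$, for all levels $y\le\min(b,0.7)$. This follows by induction on $y$. At time $\tau_y$, apply Eq. (24) to $V_y\subset V_{y+\delta}$, with $y'=y+\delta$, $t=t_{y+\delta}$, and $M=\lfloor\ell_{y+\delta}/3\rfloor$. The escape probability is at most $\Lambda^{O(\delta)-\alpha}+o(1)$, which vanishes.

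Write $x=x(b)$. If $x<b$, then $\Theta(x)=1$, and we choose a level $y_+=x+\theta+O(\delta)$. By condition 2, no state deeper than some $y'=y_++O(\alpha)$ is centered in $V_{y_++\delta}$. Equation (24) bounds the probability of leaving this interval within a time $\Lambda^\alpha$ after $\tau_{y_+}$ by $\Lambda^{1-\Theta(y_+)+O(\alpha)}+o(1)=o(1)$. Until then, the exciton remains in $V_{y_++\delta}$ at depth below $x+2\theta$.

It remains to locate the emission. Fix a small $\eta>0$, take $\theta\ll\eta^2$, and choose a level $y_-=x-\theta+O(\delta)$. For $y<y_-$, *stage* $y$ is the time interval $[\tau_y,\tau_{y+\delta})$. The last stage, $y=y_-$, is $[\tau_{y_-},\tau_{y_-}+\Lambda^\alpha]$. Retain only trajectories obeying the preceding high-probability statements, with initial weights $R_\nu/N$. Let $p_\mu(u)$ be the weight of those that are still in stage $y$ and occupy $\mu$ at time $\tau_y+u$. Put $b'=b$ for finite $b$, and $b'=1$ otherwise. Then

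$$p_\mu(u)\le N^{-1}\Lambda^{y^2+2b'(x_\mu-y)+O(\alpha)},\tag{25}$$

with $O(\theta)$ in place of $O(\alpha)$ in the last stage.

For finite $b$, only starts within $\ell_y$ of $m_\mu$ can occupy $\mu$ at time $\tau_y$. By condition 3, their weight is at most $\Lambda^\alpha\ell_y/N$. The distribution at $\tau_y$ is therefore bounded by $N^{-1}\Lambda^{y^2-2by+O(\alpha)}\pi$, and invariance of $\pi$ preserves this bound. For $b=\infty$, the exciton has depth at least $y-2\delta$ throughout the stage. It stays in $V_{y+\delta}$, or in $V_{y_++\delta}$ in the last stage, so condition 3 gives Eq. (25) directly.

Combine Eqs. (9) and (25). During stage $y$, the mean population of the shell at depth $z$ and its mean emission rate are both at most

$$\Lambda^{(b'-y)^2-(b'-z)^2},\tag{26}$$

up to the error factors in Eq. (25). Before the last stage we have $z\le y\le b'$, so the total emission probability is at most $t_{y_-}\Lambda^{O(\alpha)}$. This vanishes, because $\Theta(x)\le1$, $\Theta'(x)>0$, and $\alpha\ll\theta$.

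In the last stage, Eq. (26) bounds both the mean time spent at depths below $x-\eta$ and the emission from there by $\Lambda^{-\eta^2+O(\theta)}$. If $x=b$, the same bound holds for depths above $x+\eta$. If $x<b$, those depths are not visited. By Eqs. (17) and (25), the mean time spent in states with $|x_\mu-x|\le\eta$ and $F_\mu<1/4$ is at most

$$\Lambda^{x^2+2b'\eta-2(x-\eta)^2+O(\theta)},$$

which vanishes for small $\eta$. Apart from trajectories of weight $o(1)$, the integrated emission rate in this stage is thus at least $(\Lambda^\alpha-1)/4$. The photon is emitted during the last stage, from a depth within $\eta$ of $x$, with probability $1-o(1)$.

This proves the concentration statement. It also determines the mean emission energy, since $|x_\nu|\le X$ except on samples of probability at most $2\Lambda^{q-(q+1)^2}$, whose contribution vanishes by Cauchy–Schwarz. The mean absorption energy is $N^{-1}\sum_{n\ne m}J_{nm}\in[-\bar J,0]$. Equation (5) follows.

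In summary, we have proved that the Stokes shift of the disordered dipolar chain is nonmonotonic for all sufficiently large $W_0/\gamma_0$, at any fixed disorder strength, and have found its limiting form. In this limit the anomalous temperature range scales as $\sigma/\sqrt{\ln\Lambda}$, in place of the inverse logarithm estimated near the band edge [4,5]. The result also differs from the transport-energy prescription of Ref. [7]. Transcribed to a chain, that prescription gives $2bx-b^2/6=1$ and a peak ratio $6/\sqrt{11}\approx1.81$, whereas the exact ratio is $\sqrt{15/7}\approx1.46$. In one dimension a released exciton is recaptured many times before it finds a deeper trap.

The theorem takes the master equation as given and supplies no rate of convergence. It concerns emission from states far below the band edge. For the THIATS parameters of Ref. [4], $\Lambda\sim10^8$ and $\Omega\approx1.4J<\bar J$, so Eq. (6) is not a quantitative fit to those data. The crossover to emission from superradiant band-edge segments remains open.

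**Appendix.** We prove Eq. (13). Spectral localization at every disorder strength was recently established for power-law hopping with uniformly distributed site energies [12]. We need a uniform moment bound for Gaussian energies. The argument combines the barrier method [12,13] with a finite-volume criterion in the spirit of Ref. [14]. Its input is the following a priori bound [10]: for $0<s<1$, the average of $|G_B(u,v)|^s$ over $\epsilon_u$ and $\epsilon_v$ alone is at most $C_s$, whatever $E$ and the other entries of the Hermitian matrix.

We first show decay without a rate. Divide the sites between $m$ and $n$ into blocks of a large fixed length $L$. Call a block a barrier if all its site energies exceed $L^3$, for $E\le0$, or lie below $-L^3$, for $E>0$. A barrier exists with probability tending to one as $|m-n|\to\infty$. Condition on the position of the first one. The blocks remain independent, and the density of each other block increases by at most a factor 2. The a priori bound therefore holds outside the barrier with constant $4C_s$.

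Let $d_u$ be the distance from $u$ to the barrier, and put $\omega_u=(d_u+L)^{-3/2}$. The barrier resolvent has norm at most $2L^{-3}$. Eliminating the barrier adds a matrix $\Gamma$ to the decoupled left and right Hamiltonians, with

$$|\Gamma_{uv}|\le J(d_u+d_v+L-1)^{-3}+CL^{-3}(d_ud_v)^{-5/2}\le C\omega_u\omega_v.$$

If $G_0$ is the decoupled resolvent, then

$$|G_B(m,n)|\le C\sum_u|G_0(m,u)|\,\omega_u\sum_v\omega_v\,|G_B(v,n)|.$$

By Cauchy–Schwarz, the conditional moment of order $s/2$ is at most $C\sum_u\omega_u^s\le CL^{1-3s/2}$, which is small for large $L$. Thus $G_B(m,n)\to0$ in probability as $|m-n|\to\infty$, uniformly in $B$ and $E$. The a priori bound at an exponent $s'\in(s,1)$ then shows that $g(r)=\sup_{B,E}\langle|G_B(0,r)|^s\rangle$ tends to zero.

To obtain the rate, let $A=B\cap[-L,L]$. Put $d_u=L+1-|u|$ for $|u|\le L$, and $d_k=|k|-L$ for $|k|>L$, so that $|u-k|\ge\max(d_u,d_k)$. Define $Z=\sum_{u\in A}|G_A(0,u)|\,d_u^{-3/2}$. Since $3s/2>1$, dominated convergence gives $\langle Z^s\rangle\to0$ uniformly as $L\to\infty$. For $|r|>L$, with sums over $u\in A$ and $k\in B\setminus A$,

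$$G_B(0,r)=-\sum_{u,k}G_A(0,u)J_{uk}G_B(k,r)=-\sum_{u,k}G_B(0,u)J_{uk}G_{B\setminus A}(k,r).$$

On the event $Z\le a$, use the first expression and

$$\Big|\sum_uG_A(0,u)J_{uk}\Big|\le aJ\min\{d_k^{-3/2},(L+1)^{3/2}d_k^{-3}\}.$$

On the event $Z>a$, use the second. Its last factor is independent of the energies in $A$. By Hölder's inequality, the average of $|G_B(0,u)|^s\mathbf 1_{Z>a}$ over those energies is at most $C\Pr(Z>a)^{1-s/s'}$. Moreover, $\sum_{|u|\le L<|k|}|J_{uk}|^s$ is bounded independently of $L$, because $3s>2$. Choosing first $a$ small and then $L$ large gives

$$g\le\psi*g+C\mathbf 1_{[-L,L]},\qquad\sum_k\psi(k)\le\tfrac12,\qquad0\le\psi\le C_L\chi^s.$$

If $j$ steps add up to $r\ne0$, one has length at least $|r|/j$. Hence $\psi^{*j}(r)\le C_Lj^{1+3s}2^{1-j}|r|^{-3s}$. Since $g$ is bounded, iterating the inequality and summing over $j$ proves Eq. (13).

---

[1] M. Gurioli *et al.*, Phys. Rev. B **50**, 11817 (1994).

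[2] R. Zimmermann and E. Runge, Phys. Status Solidi A **164**, 511 (1997); S. D. Baranovskii, R. Eichmann, and P. Thomas, Phys. Rev. B **58**, 13081 (1998).

[3] I. G. Scheblykin *et al.*, J. Phys. Chem. B **105**, 4636 (2001).

[4] M. Bednarz, V. A. Malyshev, and J. Knoester, Phys. Rev. Lett. **91**, 217401 (2003), arXiv:cond-mat/0310560.

[5] M. Bednarz, V. A. Malyshev, and J. Knoester, J. Chem. Phys. **120**, 3827 (2004), arXiv:cond-mat/0310561.

[6] B. Movaghar, M. Grünewald, B. Ries, H. Bässler, and D. Würtz, Phys. Rev. B **33**, 5545 (1986).

[7] M. Ansari-Rad and S. Athanasopoulos, Phys. Rev. B **98**, 085204 (2018), arXiv:1805.04914. For the transport-energy concept, see also D. Monroe, Phys. Rev. Lett. **54**, 146 (1985).

[8] P. Caputo and A. Faggionato, arXiv:math/0701253; D. A. Croydon, R. Fukushima, and S. Junk, arXiv:2010.01779.

[9] S. Jaffard, Ann. Inst. H. Poincaré C **7**, 461 (1990).

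[10] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); M. Aizenman and S. Warzel, *Random Operators* (AMS, Providence, 2015).

[11] D. Aldous and J. A. Fill, *Reversible Markov Chains and Random Walks on Graphs* (2002), Chap. 3.

[12] H. Jiang and Y. Shi, arXiv:2611.02724.

[13] B. Simon and T. Spencer, Commun. Math. Phys. **125**, 113 (1989); V. Jakšić and S. Molchanov, Rev. Math. Phys. **11**, 103 (1999).

[14] M. Aizenman, J. H. Schenker, R. M. Friedrich, and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001).
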